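\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{dfn}{Definition}[section]

\title[A short proof of the magnetic reverse Faber-Krahn inequality]
{A short proof of the reverse Faber-Krahn inequality for the magnetic Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the ground state energy of the Neumann magnetic Laplacian, with constant
field, on smooth, bounded and simply connected planar domains. Colbois, L\'ena,
Provenzano and Savo showed that the disk is the only maximizer at fixed area, as
long as its own ground state is radial. We give a short proof of their theorem, for
the same range of fields and including the equality case. We transplant the ground
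state of the disk by means of the torsion function, and reduce the inequality to
the monotonicity of a function whose derivative is a sum of two squares.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Magnetic Laplacians with constant field}\label{subsecGauge}

This note gives a new proof of the reverse Faber-Krahn inequality of
\cite{CLPS2024}, recalled below as Theorem \ref{thmRFK}. We first fix the setting.
Throughout, $\Omega\subset\mathbb R^2$ is a bounded connected open set with
$C^\infty$ boundary, $\beta>0$ is a constant, $p=(x,y)$ is a point of the plane and
$\Delta:=-\partial_x^2-\partial_y^2$. For a vector potential
$A\in C^\infty(\overline\Omega,\mathbb R^2)$, the first eigenvalue of the magnetic
Laplacian with Neumann conditions is
\begin{equation}\label{eqRayleigh}
 \lambda_1^N(\Omega,A)=\min_{u\in H^1(\Omega,\mathbb C)\setminus\{0\}}
 \frac{\int_\Omega|\nabla u-iuA|^2\,dp}{\int_\Omega|u|^2\,dp}.
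\end{equation}
The potential $A_S:=\frac12(-y,x)$ has curl $1$, and we abbreviate
$\lambda_1^N(\Omega,\beta A_S)$ to $\lambda_1^N(\Omega,\beta)$.

A second potential with curl $1$ comes from the \emph{torsion function} $\psi$ of
$\Omega$, which solves
\[
 \Delta\psi=1\ \text{ in }\Omega,\qquad \psi=0\ \text{ on }\partial\Omega .
\]
This function is smooth on $\overline\Omega$ and positive in $\Omega$. We put
$A_\Omega:=(\partial_y\psi,-\partial_x\psi)$. If $\Omega$ is simply connected, then
$A_\Omega-A_S=\nabla f$ for some real $f\in C^\infty(\overline\Omega)$, and the
substitution $u\mapsto e^{i\beta f}u$ in \eqref{eqRayleigh} gives
\begin{equation}\label{eqGauge}
 \lambda_1^N(\Omega,\beta)=\lambda_1^N(\Omega,\beta A_\Omega).
\end{equation}

We write $\Omega^*=B_R$ for the disk centered at $0$ with area $\pi R^2=|\Omega|$.
Its torsion function is $\psi^*(p)=\frac14(R^2-|p|^2)$, so that $A_{\Omega^*}=A_S$.

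\subsection{The radial ground state in a disk}\label{subsecDisk}

Let $\kappa_1(\beta,R)$ be the infimum of the quotient in \eqref{eqRayleigh}, for
the disk $B_R$ and the potential $\beta A_S$, over \emph{radial} functions. For
such functions the numerator equals
\[
 \int_{B_R}\Big(|\nabla u|^2+\frac{\beta^2|p|^2}{4}|u|^2\Big)\,dp ,
\]
which is the quadratic form of the Schr\"odinger operator $\Delta+\beta^2|p|^2/4$
with Neumann conditions. As for any Schr\"odinger operator with a smooth real
potential, the first eigenvalue is simple and has an eigenfunction which is smooth
and positive on $\overline{B_R}$. By simplicity, this eigenfunction is radial.
Hence $\kappa_1(\beta,R)$ is attained by a function $v(|p|)$ with
\begin{equation}\label{eqV}
 v\in C^2([0,R]),\qquad v>0\ \text{ on }[0,R],\qquad v'(0)=0 .
\end{equation}

\begin{dfn}[\cite{CLPS2024}]
The threshold $\beta^*$ is the largest number such that
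$\lambda_1^N(B_1,\beta)=\kappa_1(\beta,1)$ whenever $0<\beta\le\beta^*$.
\end{dfn}

Separation of variables shows that $\beta^*\ge1$, because
$(n/r-\beta r/2)^2\ge\beta^2r^2/4$ for $n\in\mathbb Z$ and $r,\beta\in\,]0,1]$.
Helffer and L\'ena \cite{HL} proved that $\beta^*>2$, and the numerical value
reported in \cite{CLPS2024} is $\beta^*\approx3.84754$. We only use the definition,
which gives, after rescaling,
\begin{equation}\label{eqRadial}
 \lambda_1^N(\Omega^*,\beta)=\kappa_1(\beta,R)
 \qquad\text{if }\ \beta|\Omega|\le\beta^*\pi .
\end{equation}

\subsection{Review of earlier results}

Under Dirichlet conditions, Erd\H os \cite{Erdos} showed that the disk minimizes
the first magnetic eigenvalue at fixed area. Under Neumann conditions, the opposite
behavior is expected.

\begin{conj}[Fournais and Helffer \cite{FH}]\label{conjRFK}
For simply connected $\Omega$ and every $\beta>0$, one has
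$\lambda_1^N(\Omega,\beta)\le\lambda_1^N(\Omega^*,\beta)$.
\end{conj}

Fournais and Helffer verified this for small and for large $\beta$, with thresholds
depending on the shape of $\Omega$. Their work also brought out the role of the
potential $A_\Omega$.

Kachmar and Lotoreichik \cite{KL} treated convex domains in a weak field. They
carried the radial ground state of a disk over to $\Omega$ along the level lines of
$\psi$, choosing the disk whose torsion function has the same maximum as $\psi$.
Their bound contains a geometric factor $C(\Omega)\ge1$. It yields the conjectured
inequality for ellipses, but is weaker than it for some other convex domains.

Colbois, L\'ena, Provenzano and Savo \cite{CLPS2024} then proved the conjecture for
$\beta|\Omega|\le\beta^*\pi$. They minimize over all functions of $\psi$ and take
the area of the super-level sets as a variable, which produces a singular
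Sturm-Liouville problem with a measurable coefficient. They prove that its first
eigenvalue is monotone in that coefficient by combining analytic perturbation
theory, a comparison principle for a Riccati equation, a continuity argument and a
truncation. The same scheme was recently applied to Aharonov-Bohm potentials on
surfaces \cite{MPS}. We know of no other proof of their theorem.

\subsection{Main result and outline of the paper}

The statement we prove is the main theorem of \cite{CLPS2024}.

\begin{thm}[Colbois, L\'ena, Provenzano and Savo]\label{thmRFK}
Suppose that the smooth bounded domain $\Omega\subset\mathbb R^2$ is simply
connected and that $0<\beta\le\beta^*\pi/|\Omega|$. Then
\[
 \lambda_1^N(\Omega,\beta)\le\lambda_1^N(\Omega^*,\beta),
\]
and the two sides are equal exactly when $\Omega$ is a disk.
\end{thm}

The proof uses a single trial function on $\Omega$. We write the radial ground
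state of $\Omega^*$ as $g\circ\psi^*$, set $\kappa:=\kappa_1(\beta,R)$, and take
$u:=g\circ\psi$ with the same $g$. By Green's formula,
\[
 \int_\Omega\big(|\nabla u-i\beta uA_\Omega|^2-\kappa u^2\big)\,dp
 =\int_\Omega\Phi(\psi)\,dp ,
\]
where $\Phi$ does not depend on the shape of $\Omega$ and
\[
 \Phi'=(g'-\kappa g)^2+(\beta^2-\kappa^2)g^2 .
\]
Since $0\le\kappa<\beta$, the function $\Phi$ is increasing. The super-level sets
of $\psi$ have no more area than those of $\psi^*$, so the integral is at most its
value for the disk, which is $0$. Section \ref{secLevel} contains the comparison of
areas and the integral identity. Section \ref{secProof} contains the bound on
$\kappa$ and the conclusion.

Several ingredients are borrowed. Trial functions with prescribed level lines are
classical \cite{PS}, and those of $\psi$ were used for this problem in
\cite{KL,CLPS2024}. The comparison of areas is a case of Talenti's theorem
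\cite{Talenti}, which we reprove. The bound $\kappa<\beta$ is already essential in
\cite{CLPS2024}, where it is obtained from the same Gaussian function as here (see
also \cite{CLPS2023}). Estimating a transplanted eigenfunction through monotone
integrands goes back to Weinberger \cite{Weinberger}. What we add is the choice to
keep the profile $g$ of $\Omega^*$ unchanged as a function of the torsion, and the
observation that energy and mass then combine into one increasing function $\Phi$.
This replaces the whole Sturm-Liouville analysis. As $u$ is of class $C^1$, it also
removes the regularity questions raised by the change of variable.

\section{Level lines of the torsion function}\label{secLevel}

\subsection{Comparison with the disk}

Let $\tau:=R^2/4=|\Omega|/(4\pi)$. For $t\in[0,\tau]$, we set
\[
 \Omega_t:=\{\psi>t\},\qquad \mu(t):=|\Omega_t|,\qquad
 \mu^*(t):=|\{\psi^*>t\}|=|\Omega|-4\pi t .
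\]

\begin{prop}[Talenti]\label{propTalenti}
We have $\psi\le\tau$ in $\Omega$ and $\mu\le\mu^*$ in $[0,\tau]$. If $\Omega$ is
not a disk, then $\mu<\mu^*$ in $]0,\tau[$.
\end{prop}

\begin{proof}
We give the classical argument. Let $m:=\max\psi$. By Sard's theorem, almost every
$s\in\,]0,m[$ is a regular value of $\psi$. For such $s$, the nonempty set
$\Omega_s$ has the smooth boundary $\Gamma_s:=\{\psi=s\}$, and
$\int_{\Gamma_s}|\nabla\psi|\,d\sigma=\int_{\Omega_s}\Delta\psi\,dp=|\Omega_s|$.
The isoperimetric and Cauchy-Schwarz inequalities give
\[
 4\pi|\Omega_s|\le|\Gamma_s|^2\le
 |\Omega_s|\int_{\Gamma_s}\frac{d\sigma}{|\nabla\psi|},
\]
and the first inequality is strict unless $\Omega_s$ is a disk. By the coarea
formula, for $0\le t\le m$,
\begin{equation}\label{eqCoarea}
 |\Omega|-|\Omega_t|\ge\big|\{\psi\le t,\ \nabla\psi\ne0\}\big|
 =\int_0^t\int_{\Gamma_s}\frac{d\sigma}{|\nabla\psi|}\,ds\ge4\pi t .
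\end{equation}
Taking $t=m$, we get $m\le\tau$. Thus $\mu\le\mu^*$ in $[0,m]$ by
\eqref{eqCoarea}, and in $[m,\tau]$ because $\mu$ vanishes there.

Suppose that $\mu(t)=\mu^*(t)$ for some $t\in\,]0,\tau[$. Then $\mu(t)>0$, so $t<m$
and equality holds throughout \eqref{eqCoarea}. Hence $\Omega_s$ is a disk for
almost every $s\in\,]0,t[$. Letting $s$ decrease to $0$, we see that the bounded
set $\Omega$ is an increasing union of disks, and so is a disk.
\end{proof}

\subsection{Energy of torsion-type functions}

As in \cite{CLPS2024}, we call a function of $\psi$ \emph{torsion-type}. By
Proposition \ref{propTalenti}, $g\circ\psi$ is well defined for every function $g$
on $[0,\tau]$.

\begin{prop}\label{propIdentity}
Given $g\in C^1([0,\tau],\mathbb R)$ and $\lambda\in\mathbb R$, let
\begin{equation}\label{eqPhi}
 \Phi_{g,\lambda}(t):=\int_0^t\big(g'(s)^2+\beta^2g(s)^2\big)\,ds-\lambda g(t)^2 .
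\end{equation}
Then $u:=g\circ\psi\in C^1(\overline\Omega)$ satisfies
\begin{equation}\label{eqIdentity}
 \int_\Omega\big(|\nabla u-i\beta uA_\Omega|^2-\lambda u^2\big)\,dp
 =\int_\Omega\Phi_{g,\lambda}(\psi)\,dp .
\end{equation}
\end{prop}

\begin{proof}
Let $F(t)$ denote the integral in \eqref{eqPhi}. Since $u$ is real and
$|A_\Omega|=|\nabla\psi|$,
\[
 |\nabla u-i\beta uA_\Omega|^2
 =\big(g'(\psi)^2+\beta^2g(\psi)^2\big)|\nabla\psi|^2
 =\nabla(F\circ\psi)\cdot\nabla\psi .
\]
The function $F\circ\psi$ vanishes on $\partial\Omega$. By Green's formula, the
integral of the last expression is therefore
$\int_\Omega F(\psi)\,\Delta\psi\,dp=\int_\Omega F(\psi)\,dp$. Subtracting
$\lambda\int_\Omega g(\psi)^2\,dp$ gives \eqref{eqIdentity}.
\end{proof}

The proposition applies to $\Omega^*$ as well, with the same interval $[0,\tau]$
and the same function $\Phi_{g,\lambda}$.

\section{Transplantation of the radial ground state}\label{secProof}

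\subsection{A monotone integrand}

From now on, $\kappa:=\kappa_1(\beta,R)$. With $v$ as in \eqref{eqV}, we define
\[
 g(t):=v\big(\sqrt{R^2-4t}\big)\quad(0\le t\le\tau),\qquad \Phi:=\Phi_{g,\kappa}.
\]
Then $g$ is positive and $g(\psi^*(p))=v(|p|)$. Writing $r=\sqrt{R^2-4t}$, we have
$g'(t)=-2v'(r)/r$, which tends to $-2v''(0)$ as $t\to\tau$. Hence
$g\in C^1([0,\tau])$.

\begin{lem}\label{lemMonotone}
We have $0\le\kappa<\beta$, and $\Phi'>0$ on $[0,\tau]$.
\end{lem}

\begin{proof}
The bound $\kappa\ge0$ is clear. For $h(t):=e^{\beta t}$, Formula \eqref{eqPhi}
gives
\[
 \Phi_{h,\beta}(t)=\beta(e^{2\beta t}-1)-\beta e^{2\beta t}=-\beta<0 .
\]
By \eqref{eqIdentity} on $\Omega^*$, the radial function $h\circ\psi^*$ has
Rayleigh quotient less than $\beta$. Thus $\kappa<\beta$, and
\[
 \Phi'=g'^2+\beta^2g^2-2\kappa gg'=(g'-\kappa g)^2+(\beta^2-\kappa^2)g^2>0 .
 \qedhere
\]
\end{proof}

\subsection{Proof of the main theorem}

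The function $g\circ\psi^*$ has Rayleigh quotient $\kappa$ on $\Omega^*$, so
\eqref{eqIdentity} gives $\int_{\Omega^*}\Phi(\psi^*)\,dp=0$. Moreover, by Fubini's
theorem,
\[
 \int_\Omega\Phi(\psi)\,dp=\Phi(0)|\Omega|+\int_0^\tau\Phi'(t)\mu(t)\,dt ,
\]
and the same formula holds for $\Omega^*$, $\psi^*$ and $\mu^*$. We now use the
positive function $u:=g\circ\psi$ in \eqref{eqRayleigh}. Applying
\eqref{eqIdentity} on $\Omega$ and recalling that $|\Omega|=|\Omega^*|$, we find
\begin{equation}\label{eqMain}
\begin{split}
 \big(\lambda_1^N(\Omega,\beta A_\Omega)-\kappa\big)\int_\Omega u^2\,dp
 &\le\int_\Omega\Phi(\psi)\,dp-\int_{\Omega^*}\Phi(\psi^*)\,dp\\
 &=-\int_0^\tau\Phi'(t)\big(\mu^*(t)-\mu(t)\big)\,dt .
\end{split}
\end{equation}
By Lemma \ref{lemMonotone} and Proposition \ref{propTalenti}, the last expression
is non-positive, and it is negative if $\Omega$ is not a disk. Therefore
\begin{equation}\label{eqGeneral}
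 \lambda_1^N(\Omega,\beta A_\Omega)\le\kappa_1(\beta,R),
 \quad\text{with strict inequality if $\Omega$ is not a disk.}
\end{equation}

Under the hypotheses of Theorem \ref{thmRFK}, the two sides of \eqref{eqGeneral}
are $\lambda_1^N(\Omega,\beta)$ and $\lambda_1^N(\Omega^*,\beta)$, by
\eqref{eqGauge} and \eqref{eqRadial}. Finally, if $\Omega$ is a disk, then $\Omega$
and $A_\Omega$ are translates of $\Omega^*$ and $A_S$, so these two eigenvalues
coincide. This proves the theorem.\qed

\begin{rem}
Inequality \eqref{eqGeneral} was obtained for every $\beta>0$ and without assuming
$\Omega$ simply connected. We thus recover the more general bound noted in the
introduction of \cite{CLPS2024}. The argument does not settle Conjecture
\ref{conjRFK} when the ground state of $\Omega^*$ is not radial.
\end{rem}

\begin{rem}
The proof also gives a stability estimate in terms of the torsional rigidity
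$T(\Omega):=\int_\Omega\psi\,dp=\int_0^\tau\mu(t)\,dt$. Under the hypotheses of
Theorem \ref{thmRFK}, Inequality \eqref{eqMain} and the bound
$\int_\Omega u^2\,dp\le|\Omega|\max g^2$ yield
\[
 \lambda_1^N(\Omega^*,\beta)-\lambda_1^N(\Omega,\beta)
 \ge c\,\big(T(\Omega^*)-T(\Omega)\big),
 \qquad c:=\frac{\min\Phi'}{|\Omega|\max g^2}>0 ,
\]
where $c$ depends only on $\beta$ and $|\Omega|$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{CLPS2023}
B.~Colbois, C.~L\'ena, L.~Provenzano and A.~Savo,
\emph{Geometric bounds for the magnetic Neumann eigenvalues in the plane},
J. Math. Pures Appl. \textbf{179} (2023), 454--497.

\bibitem{CLPS2024}
B.~Colbois, C.~L\'ena, L.~Provenzano and A.~Savo,
\emph{A reverse Faber-Krahn inequality for the magnetic Laplacian},
J. Math. Pures Appl. \textbf{192} (2024), 103632; arXiv:2403.11336.

\bibitem{Erdos}
L.~Erd\H os,
\emph{Rayleigh-type isoperimetric inequality with a homogeneous magnetic field},
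Calc. Var. Partial Differential Equations \textbf{4} (1996), 283--292.

\bibitem{FH}
S.~Fournais and B.~Helffer,
\emph{Inequalities for the lowest magnetic Neumann eigenvalue},
Lett. Math. Phys. \textbf{109} (2019), 1683--1700.

\bibitem{HL}
B.~Helffer and C.~L\'ena,
\emph{Eigenvalues of the Neumann magnetic Laplacian in the unit disk},
arXiv:2411.11721.

\bibitem{KL}
A.~Kachmar and V.~Lotoreichik,
\emph{A geometric bound on the lowest magnetic Neumann eigenvalue via the torsion
function}, arXiv:2312.06161.

\bibitem{MPS}
M.~Michetti, L.~Provenzano and A.~Savo,
\emph{Isoperimetric inequalities and sharp upper bounds for Aharonov-Bohm
eigenvalues on surfaces}, arXiv:2604.11718.

\bibitem{PS}
G.~P\'olya and G.~Szeg\H o,
\emph{Isoperimetric Inequalities in Mathematical Physics},
Annals of Mathematics Studies 27, Princeton University Press, 1951.

\bibitem{Talenti}
G.~Talenti,
\emph{Elliptic equations and rearrangements},
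Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{3} (1976), 697--718.

\bibitem{Weinberger}
H.~F.~Weinberger,
\emph{An isoperimetric inequality for the $N$-dimensional free membrane problem},
J. Rational Mech. Anal. \textbf{5} (1956), 633--636.

\end{thebibliography}

\end{document}
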